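\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newenvironment{pf}[1][P r o o f.]{\par\noindent #1\ }{\hfill$\Box$\par\bigskip}

\begin{document}
\sloppy
\title{\sc Daugavet centers and Daugavet renormings\\ of non-separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

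\begin{abstract}
Bosenko and Kadets proved that a Daugavet center $G\colon X\to Y$ remains one in every superspace $E\supset Y$, after a renorming of $E$ which keeps the norm of $Y$. We find the best constants in this theorem. We then ask for a norm in which, in addition, all the spaces between $Y$ and $E$ have the Daugavet property. If $X$ and $Y$ are separable and $Y$ lies in a separable complemented subspace of $E$, such a norm exists exactly when $E$ embeds into $\ell_\infty$. The norm of $Y$ has to change in general, and we determine by how much. For $Y=L_1(\{-1,1\}^\kappa)$ and $G=\mathrm{Id}$ no assumption on the position of $Y$ is needed: the norm exists exactly when $E$ embeds into $\ell_\infty(\kappa)$. In particular, every subspace of $\ell_\infty$ containing $L_1$ can be renormed to have the Daugavet property, and the dual of a separable space $Z$ can be so renormed if and only if $Z$ contains $\ell_1$.
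\end{abstract}

\section{Introduction}

An operator $G\colon X\to Y$ between Banach spaces is called a Daugavet center if
\begin{equation}\label{eqDC}
\|G+T\|=\|G\|+\|T\|
\end{equation}
for all operators $T\colon X\to Y$ of rank one. A space has the Daugavet property if its identity operator is a Daugavet center. The basic examples are $C[0,1]$ and $L_1=L_1[0,1]$; see the monograph \cite{KMRW} for the general theory. Daugavet centers were introduced by Bosenko and Kadets, who proved the following.

\begin{thm}\label{thmBK} \cite[Theorem 1.3]{BK}
Let $G\colon X\to Y$ be a Daugavet center and let $J\colon Y\to E$ be the inclusion of $Y$ into a larger Banach space. Then $E$ has an equivalent norm $\N{\cdot}$ which extends the norm of $Y$ and for which $J\circ G$ is a Daugavet center.
\end{thm}

For $G=\mathrm{Id}$ and separable $E$ this goes back to \cite[Theorem 2.5]{KSSW}. For inclusion maps $G$ and arbitrary $E$ it is due to Shvydkoy \cite[Theorem 13]{Shv}. The estimates obtained in \cite{BK} are $\frac13\|x\|\le\N{x}\le2\|x\|$.

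Theorem \ref{thmBK} does not give the Daugavet property to $E$ itself. Shvydkoy asked whether this can be achieved, and observed that for $Y=L_\infty$ it cannot be done without changing the norm of $Y$ \cite[Problem 4]{Shv}; see also \cite[Question (8.4)]{KMRW}. A Daugavet renorming was known to exist for separable spaces containing $C[0,1]$ \cite[Corollary 8.4.12]{KMRW}. Recently Hamad \cite{H2} characterized the separable spaces with such a renorming, and deduced that every separable superspace of a space with the Daugavet property has one. He also showed that $Y\oplus\ell_2(\Gamma)$ has none if $\Gamma$ is large enough \cite[Theorem 10.2]{H1}.

We improve Theorem \ref{thmBK} in two ways. The first and simpler one is quantitative.

\begin{thm}\label{thmSharp}
For every $a\in(0,1]$ the norm in Theorem \ref{thmBK} can be chosen, independently of $G$, so that
$$a\|x\|\le\N{x}\le(1+2a)\|x\|\qquad(x\in E).$$
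For every non-zero Daugavet center $G\colon X\to Y$ there is a space $E\supset Y$ for which $1+2a$ cannot be decreased for any $a$. Thus the best possible distortion in Theorem \ref{thmBK} is $3$.
\end{thm}

The second one strengthens the conclusion, and uses the following notion.

\begin{definition}\label{defRich}
A subspace $Y$ of $E$ is said to be rich if every subspace $Z$ with $Y\subset Z\subset E$, including $Y$ and $E$, has the Daugavet property.
\end{definition}

By \cite{KSW} this is equivalent to the usual definition in terms of narrow operators. Our main results are the next two theorems.

\begin{thm}\label{thmGen}
Let $G\colon X\to Y$ be a Daugavet center of norm one between separable spaces, and let $J\colon Y\to E$ be an inclusion. Suppose that
\begin{equation}\label{pos}
\text{some operator from $E$ into a separable space is bounded below on $Y$.}
\end{equation}
Then the following assertions are equivalent:
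\begin{enumerate}
\item[\rm(i)] $E$ is isomorphic to a subspace of $\ell_\infty$.
\item[\rm(ii)] $E$ has an equivalent norm in which $Y$ is rich.
\item[\rm(iii)] $E$ has an equivalent norm in which $Y$ is rich, $J\circ G$ is a Daugavet center of norm one, and $\N{y}\le\|y\|\le3\N{y}$ for $y\in Y$.
\end{enumerate}
If $X=Y$ and $G=\mathrm{Id}$, then $3$ can be replaced by $2+\eps$ for any $\eps>0$. Neither of the constants $3$ and $2$ can be decreased.
\end{thm}

In (iii), and likewise below, the domain of the center keeps its original norm. Condition \eqref{pos} holds whenever $Y$ lies in a separable complemented subspace of $E$, for instance if $E=Y\oplus Z$ with an arbitrary $Z$. For separable $E$ both \eqref{pos} and (i) are automatic, and (iii) adds to Hamad's renorming the richness of $Y$, the preservation of the center and the sharp constants.

Condition \eqref{pos} fails for $E=\ell_\infty$, since all operators from $\ell_\infty$ into separable spaces are weakly compact. For $L_1$ we remove it, and treat all densities at once.

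\begin{thm}\label{thmL1}
Let $\kappa$ be an infinite cardinal, $L=L_1(\{-1,1\}^\kappa)$, and let $J\colon L\to E$ be an inclusion. The following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $E$ is isomorphic to a subspace of $\ell_\infty(\kappa)$.
\item[\rm(ii)] $E$ has an equivalent norm in which $L$ is rich.
\item[\rm(iii)] For every $\eps>0$ there is an equivalent norm on $E$ in which $L$ is rich, $J$ is a Daugavet center of norm one, and $\N{v}\le\|v\|_1\le(2+\eps)\N{v}$ for $v\in L$.
\end{enumerate}
\end{thm}

Consequently (i) and (ii) of Theorem \ref{thmGen} are equivalent without \eqref{pos} whenever $Y$ contains a copy of $L_1$. We do not know whether \eqref{pos} can be dropped for every $Y$.

Section \ref{sec2} contains the tools from \cite{BK} and a sufficient and a necessary condition for richness. The examples of Section \ref{sec3} show that our constants are sharp. Theorems \ref{thmSharp} and \ref{thmGen} are proved in Section \ref{sec4}. Theorem \ref{thmL1} is proved in Section \ref{sec5}, which ends with applications.

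All spaces are real, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$. A slice of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. We use freely that $\ell_\infty(\kappa)$ is injective, and that an equivalent norm on a subspace extends to an equivalent norm on the whole space.

\section{Basic properties of centers and rich subspaces}\label{sec2}

The first two lemmas are taken from \cite{BK}.

\begin{lemma}\label{lemSlice} \cite[Theorem 2.1 and Lemma 2.11]{BK}
For an operator $G\colon X\to Y$ of norm one the following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is a Daugavet center.
\item[\rm(ii)] $\sup_{x\in S}\|y+Gx\|=\|y\|+1$ for every $y\in Y$ and every slice $S$ of $B_X$.
\item[\rm(iii)] For every finite-dimensional $F\subset Y$ and every $\eps>0$, each slice of $B_X$ contains a point $x$ such that
\begin{equation}\label{free}
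\|y+tGx\|\ge(1-\eps)(\|y\|+|t|)\qquad(y\in F,\ t\in\R).
\end{equation}
\end{enumerate}
\end{lemma}

A point $x\in B_X$ satisfying \eqref{free} will be called $\eps$-free over $F$.

\begin{lemma}\label{lemMin} \cite[Theorem 4.2 and the Claim in Section 4]{BK}
Let $Y$ be a subspace of $E$. There is a seminorm $p\le\|\cdot\|$ on $E$, equal to the norm on $Y$, such that
$$\sup_{x\in S}p(w+Gx)=p(w)+1$$
for every Daugavet center $G\colon X\to Y$ of norm one, every slice $S$ of $B_X$ and every $w\in E$.
\end{lemma}

Here $p$ is any minimal seminorm dominated by the norm of $E$ and extending that of $Y$. For $c>0$ put
\begin{equation}\label{Nc}
N_c(x)=p(x)+c\dist(x,Y).
\end{equation}
For $y\in Y$ we have $p(x)\ge\|y\|-\|x-y\|\ge\|x\|-2\|x-y\|$, so $N_2(x)\ge\|x\|$. Hence
\begin{equation}\label{Ncest}
\min\{1,c/2\}\,\|x\|\le N_c(x)\le(1+c)\|x\|.
\end{equation}
The norm $N_c$ extends the norm of $Y$. Since $\dist(w+Gx,Y)=\dist(w,Y)$, Lemmas \ref{lemSlice} and \ref{lemMin} show that every Daugavet center with values in $Y$ is a Daugavet center into $(E,N_c)$.

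The next lemma uses Bourgain's lemma in the same way as Shvydkoy \cite{Shv} did for inclusion maps.

\begin{lemma}\label{lemSplit}
Let $G\colon X\to W$ be a Daugavet center of norm one, $\xi\in X$, $\|\xi\|<1$, let $F\subset W$ be finite-dimensional, and let $0<\eps<1$. Then there is a finite set $D\subset X$ such that:
\begin{enumerate}
\item[\rm(a)] $\dist(0,\conv D)<\eps$;
\item[\rm(b)] for every $d\in D$ we have $\|\xi+d\|<1$, and $\xi+d$ is $\eps$-free over $F$;
\item[\rm(c)] $\|w+u\|\ge(1-\eps)\|w\|$ for all $w\in F$ and $u\in\lin G(D)$.
\end{enumerate}
\end{lemma}

\begin{pf}
By Bourgain's lemma \cite[Lemma 2.6.19]{KMRW}, each non-empty relatively weakly open subset of $B_X$ contains a convex combination $\sum_{i=1}^k\lambda_iS_i$ of slices. Choose successively $\zeta_i\in S_i$ which are $\delta$-free over $F+\lin\{G\zeta_j:j<i\}$. If $(1-\delta)^k\ge1-\eps/4$, then $\sum\lambda_i\zeta_i$ is $\eps/4$-free over $F$. So some net $(\zeta_\alpha)$ of such points converges weakly to $\xi$.

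Take a finite set $\Phi\subset S_{W^*}$ with $\max_{\varphi\in\Phi}\varphi(w)\ge(1-\eps)\|w\|$ on $F$. Let $P$ be a finite-rank projection on $X$ with kernel $X_0=\bigcap_{\varphi\in\Phi}\ker G^*\varphi$, and put
$$d_\alpha=(1-\eps/4)(\mathrm{Id}-P)(\zeta_\alpha-\xi)\in X_0.$$
Since $\|P(\zeta_\alpha-\xi)\|\to0$, we have
$$\limsup\|\xi+d_\alpha\|\le\frac\eps4\|\xi\|+1-\frac\eps4<1,\qquad\limsup\|\xi+d_\alpha-\zeta_\alpha\|\le\frac\eps2.$$
So a tail of the weakly null net $(d_\alpha)$ satisfies (b). By Mazur's theorem a finite subset $D$ of this tail satisfies (a). Finally, (c) holds because $D\subset X_0$.
\end{pf}

\begin{lemma}\label{lemRich}
Let $Y$ be a subspace of $E$, and let $B_E$ be the closed absolutely convex hull of a set $\mathcal G$. Suppose that for all $a\in\mathcal G$, $w\in E$, $\varphi\in E^*$ and $\eta>0$ there is $a'\in B_E\cap(a+Y)$ with
\begin{equation}\label{R}
\varphi(a')>\varphi(a)-\eta,\qquad\|w+a'\|>\|w\|+1-\eta.
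\end{equation}
Then $Y$ is rich in $E$.
\end{lemma}

\begin{pf}
The assumed property passes from $a$ to $-a$. It also passes from $a_1,a_2$ to $\lambda a_1+(1-\lambda)a_2$: choose $a_1'$ for the vector $w/\lambda$, and then $a_2'$ for $(w+\lambda a_1')/(1-\lambda)$. So it holds for all $a$ in a dense subset of $B_E$.

Let $Y\subset Z\subset E$ and $Tz=\varphi(z)w$, where $w\in S_Z$ and $\varphi\in S_{Z^*}$. Extend $\varphi$ to $E$ with the same norm. Take $x\in B_Z$ with $\varphi(x)>1-\eta$, a point $a$ of the dense subset with $\|x-a\|<\eta$, and $a'$ as in \eqref{R}. Then $\varphi(a')>1-3\eta$, so $\|a'+\varphi(a')w\|>2-4\eta$. The vector $z=x+a'-a$ lies in $Z$ and $\|z-a'\|<\eta$. Hence $\|z\|\le1+\eta$ and $\|z+Tz\|\ge2-6\eta$. Thus $\|\mathrm{Id}_Z+T\|=2$, and the case $\|T\|=1$ implies \eqref{eqDC} in general.
\end{pf}

\begin{lemma}\label{lemNec}
If $Y$ is rich in $E$ and has density at most $\kappa$, then $E$ is isometric to a subspace of $\ell_\infty(\kappa)$.
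\end{lemma}

\begin{pf}
Extend an isometric embedding $Y\to\ell_\infty(\kappa)$ to an operator $T$ of norm one on $E$. Let $x\in S_E\setminus Y$ and $Z=Y+\R x$, and let $\varphi\in S_{Z^*}$ have kernel $Y$. Since $Z$ has the Daugavet property, for $0<\eta<1/2$ there is $u\in B_Z$ with $\varphi(u)>1-\eta$ which is $\eta$-free over $\R x$. Put $s=\varphi(x)/\varphi(u)$. Then $|s|\le2$ and $x-su\in Y$, so
$$\|Tx\|\ge\|x-su\|-|s|\ge(1-\eta)(1+|s|)-|s|\ge1-3\eta.$$
Hence $T$ is an isometry.
\end{pf}

\section{Some examples}\label{sec3}

\begin{prop}\label{propEx1}
Let $G\colon X\to Y$ be a non-zero Daugavet center. There is a space $E\supset Y$ with the following property: if $\N{\cdot}$ is as in Theorem \ref{thmBK} and $a\|x\|\le\N{x}\le b\|x\|$ on $E$, where $a>0$, then $b\ge1+2a$.
\end{prop}

\begin{pf}
Let $\|G\|=1$. Choose $y_n^*\in S_{Y^*}$ with $\|G^*y_n^*\|>1-1/n$, and put $A_n=\{y\in B_Y:y_n^*(y)\ge1-1/n\}$. Let $e_n$ be the unit vectors of $\ell_1$. Give $E=Y\oplus\ell_1$ the norm whose unit ball is the closed absolutely convex hull of $B_Y$ and the sets $e_n-A_n$. This ball is bounded and contains $B_Y$ and all $e_n/2$. The natural projection maps it into $B_Y$, so the norm extends that of $Y$.

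The functional equal to $y_n^*$ on $Y$, to $2-1/n$ at $e_n$, and to $0$ at the other unit vectors has norm at most one. Hence $\|e_n\|\ge2-1/n$. The set $G^{-1}(A_n)$ contains a slice of $B_X$, so Lemma \ref{lemSlice} gives
$$b\ge\sup_{y\in A_n}\N{e_n-y}\ge\N{e_n}+1\ge a(2-1/n)+1.$$
It remains to let $n\to\infty$.
\end{pf}

The next example shows in particular that $L_1$ is not isometric to a hyperplane of a space with the Daugavet property.

\begin{prop}\label{propEx2}
Let $\N{\cdot}$ be an equivalent norm with the Daugavet property on $L_1\oplus_1\R$.
\begin{enumerate}
\item[\rm(a)] If $\N{y}\le\|y\|\le M\N{y}$ for all $y\in L_1$, then $M\ge2$.
\item[\rm(b)] If the same inequalities hold on the whole of $L_1\oplus_1\R$, then $M\ge3$.
\end{enumerate}
\end{prop}

\begin{pf}
Choose $z$ in the summand $\R$ so that the functional $\varphi$ with kernel $L_1$ and $\varphi(z)=1$ has norm one with respect to $\N{\cdot}$. Then $\N{z-y}\ge1$ for all $y\in L_1$.

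Fix a dense sequence $(w_n)$ in $L_1\oplus\R$. Applying Lemma \ref{lemSlice} to thin slices given by $\varphi$, and rescaling, we find $a_n$ with $\varphi(a_n)=1$, $\N{a_n}\le1+2^{-n}$ and
$$\N{w+ta_n}\ge(1-2^{-n})(\N{w}+|t|)$$
for $t\in\R$ and $w\in\lin\{w_1,\dots,w_n,a_1,\dots,a_{n-1}\}$. Every convex block sequence $(b_n)$ of $(a_n)$ therefore satisfies
\begin{equation}\label{atom}
\lim_n\N{w+b_n}=\N{w}+1\qquad\text{for all }w.
\end{equation}
Write $b_n=z-f_n$ with $f_n\in L_1$. By Koml\'os's theorem \cite{Kom} we can choose the blocks so that $f_n\to f\in L_1$ almost everywhere.

(a) By \eqref{atom}, $\liminf\|f_n-f\|\ge\lim\N{(f-z)+b_n}\ge2$. For fixed $n$, dominated convergence gives $\|f_n-f_m\|-\|f_m-f\|\to\|f_n-f\|$ as $m\to\infty$. Thus $\liminf_n\liminf_m\|f_n-f_m\|\ge4$. On the other hand, $\N{f_n-f_m}\le\N{b_n}+\N{b_m}\to2$.

(b) We have $\|b_n\|=\|z\|+\|f_n\|\ge\N{z}+\N{z-b_n}\to2\N{z}+1\ge3$, while $\N{b_n}\to1$.
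\end{pf}

\section{The main result for general centers}\label{sec4}

\begin{pf}[\textbf{Proof of Theorem \ref{thmSharp}.}]
By \eqref{Ncest} the norm $N_{2a}$ has the required properties. The second assertion is Proposition \ref{propEx1}.
\end{pf}

We turn to Theorem \ref{thmGen}. Let $G\colon X\to W$ be a Daugavet center of norm one between separable spaces, and put $V=W\oplus_1\ell_\infty$. As in \cite{H2}, the new unit ball is obtained by repeatedly replacing a point by finitely many perturbations of it, and these are exploited in many small steps. Here one finite set of perturbations has to serve a non-separable set of points.

Let $\Sigma\subset\ell_\infty$ be the set of all $\pm1$-valued sequences. Its closed convex hull is $B_{\ell_\infty}$. A \emph{cell} is either a one-point subset of $W$, or a subset of $\Sigma$ obtained by prescribing finitely many coordinates. A \emph{label} is a triple $(C,R,\xi)$, where $C$ is a cell, $1\le R\le3$, $\xi\in X$, $\|\xi\|<1$, and
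\begin{equation}\label{room}
\|e\|\le R-1\qquad(e\in C).
\end{equation}
The \emph{trace} of this label is the set $C+RG\xi\subset V$.

\begin{prop}\label{propLabels}
Let $\mathcal L_0$ be a countable set of labels such that the closed absolutely convex hull of their traces is $B_V$. Then there is a set of labels $\mathcal L\supset\mathcal L_0$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For every $(C,R,\xi)\in\mathcal L$ there is $(C_0,R,\xi_0)\in\mathcal L_0$ with $C\subset C_0$.
\item[\rm(b)] Let $\N{\cdot}$ be the equivalent norm on $V$ whose unit ball is the closed absolutely convex hull of the traces of all labels in $\mathcal L$. Given $(C,R,\xi)\in\mathcal L$, $e\in C$, $w\in V$, $x^*\in X^*$ and $\eta>0$, there is $(C',R,\xi')\in\mathcal L$ with $e\in C'$ and
$$x^*(\xi')>x^*(\xi)-\eta,\qquad\N{w+e+RG\xi'}>\N{w}+1-2\eta.$$
\end{enumerate}
\end{prop}

\begin{pf}
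We add labels in stages $n=1,2,\dots$. At stage $n$ we treat a pair consisting of an existing label $(C,R,\xi)$ and a cell $C'\subset C$. We choose a finite-dimensional space $F_n\subset W$ containing $G\xi$, $C\cap W$, the first $n$ terms of a fixed dense sequence in $W$, and all $F_m$ and $G(D_m)$ with $m<n$. We take $D_n$ from Lemma \ref{lemSplit} for $\xi$, $F_n$ and $\eps=2^{-n}$, and create the labels
$$(C',R,\xi+d),\qquad d\in D_n.$$
Each label has only countably many subcells, so we can arrange that every pair is treated infinitely often. This defines $\mathcal L$, and (a) is clear. The traces of the labels created before stage $n$ lie in $F_n+\ell_\infty$.

Let $\mathcal P$ be the dual unit ball of $\N{\cdot}$. Write functionals on $V$ as $f=(g,h)$ with $g\in W^*$ and $h\in\ell_\infty^*$. If $f\in\mathcal P$, then $\|g\|,\|h\|\le1$. Put $q_n=\prod_{m\ge n}(1-2^{-m})^{-1}$, so that $q_n\to1$. We need two observations.

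\smallskip
\emph{Extension.} Let $\|g\|\le1$, let $(C,R,\xi)$ be treated at stage $n$, and let $d\in D_n$. There are $g_0,g_1\in W^*$ of norm at most $q_n$ which equal $g$ on $F_n$, vanish on $G(D_m)$ for all $m>n$, and satisfy
$$g_0|_{G(D_n)}=0,\qquad g_1(G(\xi+d))=1.$$
Indeed, by Lemma \ref{lemSplit}(c) and (b), respectively, these formulas extend $g|_{F_n}$ with norm at most $(1-2^{-n})^{-1}$. For $m=n+1,n+2,\dots$ we then extend to $F_m$ by the Hahn--Banach theorem, and by zero on $G(D_m)$ using (c). Since $\bigcup F_m$ is dense, this defines $g_0$ and $g_1$. For the same reason $g_i(u)\to g(u)$ as $n\to\infty$, for each $u\in W$.

\smallskip
\emph{Verification.} Suppose that $f=(g,h)$ satisfies $\|g\|,\|h\|\le q$, that $g$ vanishes on $G(D_m)$ for all $m\ge k$, and that $|f|\le q$ on the traces of the labels created before stage $k$. Then $f\in q\mathcal P$. Indeed, the traces of the labels in $\mathcal L_0$ lie in $B_V$. On a trace created at a stage $m\ge k$, the functional $f$ takes only values which it takes on the trace of the label treated at that stage, so induction on $m$ applies.

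\smallskip
Let $\mathcal P_0$ consist of those $(g,h)\in\mathcal P$ for which $h$ is a finite combination of the coordinate functionals $e_i^*$. We first show that
\begin{equation}\label{P0}
\N{w}=\sup\{f(w):f\in\mathcal P_0\}\qquad(w\in V).
\end{equation}
Let $f=(g,h)\in\mathcal P$ and $w=(u,z)$, and take $g_0$ for a large $n$. Choose $k$ so that the subcells of $\Sigma$ in the labels created before stage $n$ involve only the first $k$ coordinates. Write $h=h_1+h_2$, where $h_1\in\lin\{e_1^*,\dots,e_k^*\}$ and $h_2$ vanishes on the first $k$ unit vectors. Put $h'=h_1\pm\|h_2\|e_i^*$, with $i>k$ and the sign chosen so that $h'(z)>h(z)-1/n$. Then $\|h'\|=\|h\|$, and $h'$ has the same supremum and infimum as $h$ on each of those cells. By the verification rule $(g_0,h')/q_n\in\mathcal P_0$. Letting $n\to\infty$ gives \eqref{P0}.

Now fix the data in (b). Consider all pairs consisting of a label $(C',R,\xi')\in\mathcal L$ and a functional $f\in\mathcal P_0$ such that
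\begin{equation}\label{pairs}
e\in C',\qquad x^*(\xi')>x^*(\xi)-\eta,\qquad f(w)>\N{w}-\eta,\qquad|\alpha|<1,
\end{equation}
where $\alpha=f(e+RG\xi')$. Such pairs exist by \eqref{P0}, because we may shrink $f$ slightly. Let $\alpha^*\in(-1,1]$ be the supremum of $\alpha$ over all of them. It suffices to prove that $\alpha^*=1$.

Take a pair as in \eqref{pairs}, with $f=(g,h)$. Choose a cell $C''$ with $e\in C''\subset C'$ on which $f$ is constant, and a late stage $n$ at which $(C',R,\xi')$ and $C''$ are treated. Pick $d\in D_n$ with $x^*(d)\ge-2^{-n}\|x^*\|$, and take the corresponding $g_0,g_1$. Put
$$s=\frac{1-|\alpha|}{2R},\qquad f'=\bigl((1-s)g_0+sg_1,\ h\bigr).$$
On the traces created before stage $n$ we have $f'=f$. For $e'\in C''$ and $d'\in D_n$,
$$f'(e'+RG(\xi'+d'))=\alpha+sRg_1(Gd').$$
Since $\|d'\|\le2$, the modulus of this number is at most $|\alpha|+(1-|\alpha|)q_n\le q_n$. Hence $f'/q_n\in\mathcal P_0$. For $d'=d$, condition \eqref{room} gives
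$$Rg_1(Gd)=R-Rg(G\xi')=R+f(e)-\alpha\ge1-\alpha.$$
For large $n$ the label $(C'',R,\xi'+d)$ and the functional $f'/q_n^2$ satisfy \eqref{pairs}. Letting $n\to\infty$ we obtain
$$\alpha^*\ge\alpha+(1-|\alpha|)(1-\alpha)/6.$$
Now let $\alpha\to\alpha^*$. Since $\alpha^*>-1$, this forces $\alpha^*=1$.
\end{pf}

\begin{pf}[\textbf{Proof of Theorem \ref{thmGen}.}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lemNec}.

Assume (i), and let $i\colon E\to\ell_\infty$ be an isomorphic embedding. Let $T\colon E\to W$ be given by \eqref{pos}. Renorm $W$ so that $T|_Y$ is an isometry, and identify $Y$ with $T(Y)$. Extend $i|_Y$ to an operator $S\colon W\to\ell_\infty$. Then
$$x\mapsto(Tx,\ ix-STx)$$
embeds $E$ isomorphically into $W\oplus\ell_\infty$ and sends $y\in Y$ to $(y,0)$. (This device goes back to \cite{LR}.) So it is enough to renorm $W\oplus\ell_\infty$.

Fix $\eps\in(0,1)$ and give $W$ the norm $N_{1/\eps}$ from \eqref{Nc}. Then $G\colon X\to W$ is a Daugavet center. Let $\mathcal L_0$ consist of the labels
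\begin{enumerate}
\item[(1)] $(\Sigma,2,0)$;
\item[(2)] $(\{0\},1,\xi)$, where $\xi$ runs through a countable dense subset of the open unit ball of $X$;
\item[(3)] $(\{x\},2,0)$, where $x$ runs through a countable dense subset of the open unit ball of $W$.
\end{enumerate}
Let $\N{\cdot}$ be the norm from Proposition \ref{propLabels}. Part (b) with $x^*=RG^*(\varphi|_W)$ verifies the hypothesis of Lemma \ref{lemRich}, so $Y$ is rich. Part (b) for the labels (2), together with Lemma \ref{lemSlice}, shows that $G$ is a Daugavet center of norm one for the new norm. By part (a) all traces lie in $3B_V$. Hence $\N{y}\le\|y\|\le3\N{y}$ on $Y$, and (iii) is proved.

If $X=Y$ and $G=\mathrm{Id}$, we change the labels (3). For $x$ as there we have $p(x)+\eps^{-1}\dist(x,Y)<1$, where the distance refers to the previous norm of $W$. Write $x=e+y$ with $y\in Y$ and with $e$ of previous norm less than $\eps$. Then
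$$p(e)<\eps,\qquad N_{1/\eps}(e)<1+\eps,\qquad\|y\|=p(y)<1+\eps.$$
So $(\{e\},\,2+\eps,\,y/(2+\eps))$ is a label with trace $\{x\}$, and we use it instead of $(\{x\},2,0)$. Extend $p$ to $V$ by $p(u,z)=p(u)$. By part (a), $p\le2+2\eps$ on all traces. Hence $\|y\|=p(y)\le(2+2\eps)\N{y}$ on $Y$.

Proposition \ref{propEx2}(a) shows that $2$ cannot be decreased. For the constant $3$, apply Proposition \ref{propEx2}(b) to $E=Y=L_1\oplus_1\R$ and the inclusion $G\colon L_1\to Y$, which is a Daugavet center \cite[Lemma 3.4]{BK}.
\end{pf}

\section{The main result for $L_1$}\label{sec5}

Fix an infinite cardinal $\kappa$ and a number $0<\rho<1$. We shall embed $L$ into an injective space $C(K)$, and renorm the whole of $C(K)$ so that $L$ becomes rich. A space of the same kind, that of bounded functions modulo meager sets, underlies Shvydkoy's renorming theorem \cite{Shv}.

Let $\mathcal T$ be the tree of finite sequences in $\kappa$, and let $|t|$ be the length of $t$. Let $K$ be the Stone space of the algebra of regular open subsets of $\kappa^{\mathbb N}$, where $\kappa$ is discrete. The cylinder over $t\in\mathcal T$ determines a non-empty clopen set $K_t\subset K$, and $K_\emptyset=K$. The sets $K_s$, where $s$ runs through the immediate successors of $t$, are disjoint and have dense union in $K_t$. Every non-empty open set contains some $K_t$. Since $K$ is extremally disconnected, $C(K)$ is injective, and every bounded continuous function on a dense open subset of $K$ extends continuously to $K$.

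A \emph{test} is a pair $(t,\Delta)$, where $t\in\mathcal T$ and $\Delta$ is a closed interval with rational endpoints. Let $\Gamma$ be the set of all tests. The letters $A$ and $H$ will denote finite subsets of $\Gamma$. Put
$$C_A=\{x\in C(K):\ \|x\|_\infty\le\rho,\ x(K_t)\subset\Delta\text{ for all }(t,\Delta)\in A\}.$$
If $C_A$ is non-empty, it is an order interval in $C(K)$. Its two endpoints are constant on $K_s$ whenever $s$ is at least as long as all the nodes occurring in $A$.

Since $|\Gamma|=\kappa$, we may realize $L$ as $L_1(\Omega,m)$, where
$$\Omega=\{-1,1\}^{(\Gamma\cup\{*\})\times\mathbb N}$$
and $m$ is Haar measure. We say that $\gamma\in\Gamma\cup\{*\}$ \emph{owns} the coordinates in $\{\gamma\}\times\mathbb N$. Let $\EE_A$ be the conditional expectation with respect to the coordinates owned by the members of $A$. Let $P\subset L$ be the set of probability densities, and $P_A=\{v\in P:\EE_Av=v\}$.

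Call a function on $\Omega$ \emph{simple} if it is rational-valued and depends on finitely many coordinates. A simple function $g$ is \emph{admissible at} $t$ if there is $r<1$ such that, everywhere on $\Omega$,
\begin{equation}\label{adm}
|g|\le r\quad\text{and}\quad|x(\tau)+2\EE_Ag|\le r\qquad\text{for all }A,\ x\in C_A,\ \tau\in K_t.
\end{equation}
It is then admissible at all extensions of $t$. Simple functions with $\|g\|_\infty<(1-\rho)/2$ are admissible at every node.

We attach to each node $t$ a function $g_t$ admissible at $t$. Put $g_\emptyset=0$. As $s$ runs through the immediate successors of $t$, let $g_s$ run through all functions $g$ which are admissible at $t$ and satisfy $\|g-g_t\|_1<2^{-|t|}$, each being repeated $\kappa$ times. For every $t$ fix an infinite branch starting at $t$ along which $g_s=g_t$, and a point $\tau_t$ lying in $K_s$ for all $s$ on this branch. The points $\tau_t$ are dense in $K$.

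For $v\in L$ let $U_nv\in C(K)$ be equal to $\int g_tv\,dm$ on $K_t$ whenever $|t|=n$. Then $\|U_n\|\le1$, and $\|U_{n+1}v-U_nv\|_\infty\le2^{-n}\|v\|_\infty$ for bounded $v$. So $U_n$ converges strongly to an operator $U\colon L\to C(K)$, and
\begin{equation}\label{U}
Uv(\tau_t)=\int g_tv\,dm,\qquad
\frac{1-\rho}2\|v\|_1\le\sup_{|t|=1}|Uv(\tau_t)|\le\|Uv\|_\infty\le\|v\|_1.
\end{equation}

Let $B$ be the closed absolutely convex hull of
$$\mathcal G=U(P)\cup\bigcup_A\bigl(C_A+2U(P_A)\bigr).$$
For $x\in C_A$ and $v\in P_A$ we have $(x+2Uv)(\tau_t)=\int(x(\tau_t)+2\EE_Ag_t)v\,dm$. So \eqref{adm} gives $\mathcal G\subset B_{C(K)}$. If $\|x\|_\infty\le\rho$, then $x=\frac12(x+2U\mathbf1)-\frac12(-x+2U\mathbf1)\in B$. Thus
\begin{equation}\label{B}
\rho B_{C(K)}\subset B\subset B_{C(K)}.
\end{equation}
Let $\N{\cdot}$ be the norm with unit ball $B$, and $\N{\cdot}^*$ its dual norm. By \eqref{U} and \eqref{B},
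\begin{equation}\label{dist}
\frac{1-\rho}2\|v\|_1\le\N{Uv}\le\|v\|_1\qquad(v\in L).
\end{equation}

The following lemma is the step which depends on the structure of $L_1$.

\begin{lemma}\label{lemNorming}
Let $\mathcal D\subset\mathcal T$ contain some extension of every node, and all extensions of its own elements. Then for every $w\in C(K)$
$$\N{w}=\sup\bigl\{\mu(w):\ \mu\in\lin\{\delta_{\tau_t}:t\in\mathcal D\},\ \N{\mu}^*\le1\bigr\}.$$
\end{lemma}

\begin{pf}
By the bipolar theorem it suffices to show that $w\in B$ whenever $w$ is the limit, at all the points $\tau_t$ with $t\in\mathcal D$, of a net of finite sums
$$w_\alpha=Uv_\alpha+\sum_i\lambda_{\alpha i}(x_{\alpha i}+2Uv_{\alpha i}),\qquad\|v_\alpha\|_1+\sum_i|\lambda_{\alpha i}|\le1,$$
where $x_{\alpha i}\in C_{A_{\alpha i}}$ and $v_{\alpha i}\in P_{A_{\alpha i}}$. We regard $L$ as a subspace of $C(\Omega)^*$, and take weak$^*$ limits along an ultrafilter refining the order filter of the net. Put
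$$\nu_0=\lim v_\alpha,\qquad\nu=\lim\sum_i\lambda_{\alpha i}v_{\alpha i},$$
and let $u_0,u\in L$ be the densities of the absolutely continuous parts of these measures.

If a measure is invariant under the change of sign of a coordinate, then so is its absolutely continuous part. Hence $u$ does not depend on the coordinates owned by $*$. Given $\eta>0$, we can therefore choose $H$ with $\|u-\EE_Hu\|_1<\eta$. For $A\subset H$ with $C_A\ne\emptyset$ and for $\theta=\pm1$, put
$$\nu_{A,\theta}=\lim\sum\bigl\{|\lambda_{\alpha i}|v_{\alpha i}:\ A_{\alpha i}\cap H=A,\ \sign\lambda_{\alpha i}=\theta\bigr\}.$$
Let $c_{A,\theta}$ be the mass of this positive measure, $u_{A,\theta}$ the density of its absolutely continuous part, and $b_{A,\theta}=\|u_{A,\theta}\|_1\le c_{A,\theta}$. Then
$$u=\sum\theta u_{A,\theta},\qquad\|u_0\|_1+\sum c_{A,\theta}\le1.$$
By the same invariance argument, $u_{A,\theta}$ does not depend on the coordinates owned by $H\setminus A$. So $\EE_Hu_{A,\theta}\in b_{A,\theta}P_A$.

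By the Riesz decomposition property, the set $\sum\theta c_{A,\theta}C_A$ is an order interval $[\underline x,\overline x]$ of $C(K)$. Put $w'=w-U(u_0+2u)$, and let $\sigma$ be the singular part of $\nu_0+2\nu$. We have $x_{\alpha i}\in C_{A_{\alpha i}\cap H}$, and each $g_t$ is continuous on $\Omega$. Passing to the limit therefore gives
\begin{equation}\label{limit}
\underline x(\tau_t)\le w'(\tau_t)-\int g_t\,d\sigma\le\overline x(\tau_t)\qquad(t\in\mathcal D).
\end{equation}

We now remove $\sigma$. Fix $t\in\mathcal D$ and $\delta>0$. By regularity there are clopen sets of arbitrarily small Haar measure outside which $|\sigma|$ has mass less than $\delta$. Take the union of the images of such a set under the sign changes of the finitely many coordinates on which $g_t$ depends. We obtain a clopen set $D$ which does not depend on these coordinates, with $m(D)<2^{-|t|}$ and $|\sigma|(\Omega\setminus D)<\delta$.

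Put $g=g_t\mathbf1_{\Omega\setminus D}$. By independence $\EE_Ag=\EE_Ag_t\cdot\EE_A\mathbf1_{\Omega\setminus D}$ for every $A$. So $x(\tau)+2\EE_Ag$ lies between $x(\tau)$ and $x(\tau)+2\EE_Ag_t$, and $g$ is admissible at $t$. Thus $g=g_s$ for an immediate successor $s$ of $t$, and $|\int g_s\,d\sigma|<\delta$. By \eqref{limit}, the inequalities $\underline x-\delta\le w'\le\overline x+\delta$ hold at $\tau_s\in K_t$. So they hold on a dense set, and hence everywhere.

As $\delta$ is arbitrary, $w'=\sum\theta c_{A,\theta}x_{A,\theta}$ with some $x_{A,\theta}\in C_A$. Consequently
\begin{align*}
w={}&Uu_0+\sum\theta\bigl(b_{A,\theta}x_{A,\theta}+2U\EE_Hu_{A,\theta}\bigr)\\
&+\sum\theta(c_{A,\theta}-b_{A,\theta})x_{A,\theta}+2U(u-\EE_Hu).
\end{align*}
Each bracket in the first sum lies in $b_{A,\theta}\mathcal G$, and $x_{A,\theta}\in B$ by \eqref{B}. Therefore $\N{w}\le\|u_0\|_1+\sum c_{A,\theta}+2\eta\le1+2\eta$.
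\end{pf}

\begin{lemma}\label{lemPeak}
For all $a\in\mathcal G$, $w\in C(K)$, $\varphi\in C(K)^*$ and $\eta>0$ there is $a'\in\mathcal G\cap(a+U(L))$ such that
$$\varphi(a')>\varphi(a)-\eta,\qquad\N{w+a'}>\N{w}+1-\eta.$$
If $a\in U(P)$, one can take $a'\in U(P)$.
\end{lemma}

\begin{pf}
Either $a=x+2Uv$ with $x\in C_A$ and $v\in P_A$ (the first case), or $a=Uv$ with $v\in P$ (the second case, in which we put $x=0$). Approximating $v$ by its conditional expectations, we may assume that it depends on finitely many coordinates.

Fix $0<\delta<1/3$. Let $\mathcal D$ consist of the nodes $t$ for which $w$ and $x$ oscillate by less than $\delta$ on $K_t$. Lemma \ref{lemNorming} provides distinct points $\tau_k=\tau_{t_k}$, $t_k\in\mathcal D$, and a functional $\mu=\sum_{k=1}^n\mu_k\delta_{\tau_k}$ with $\N{\mu}^*=1$ and $\mu(w)>\N{w}-\delta$. By \eqref{B}, the number $M=\sum|\mu_k|$ satisfies $1\le M\le1/\rho$.

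Write $g_k=g_{t_k}$. Let $H$ contain every test that owns a coordinate on which some $g_k$ depends. Moving along the branch which defines $\tau_k$, we replace $t_k$ by a node at least as long as all the nodes occurring in $H$. We keep $g_k$ and $\tau_k$, and still denote the new node by $t_k$.

We claim that for all $A'$, all $x'\in C_{A'}$ and all points $\tau_k'\in K_{t_k}$,
\begin{equation}\label{old}
\Bigl|\sum_k\mu_k\bigl(x'(\tau_k')+2\EE_{A'}g_k\bigr)\Bigr|\le1\quad\text{and}\quad\Bigl|\sum_k\mu_kg_k\Bigr|\le1\qquad\text{on }\Omega.
\end{equation}
Indeed, put $A''=A'\cap H$, so that $\EE_{A'}g_k=\EE_{A''}g_k$. The endpoints of $C_{A''}$ are constant on each $K_{t_k}$, and the $\tau_k$ are distinct. Hence there is $x''\in C_{A''}$ with $x''(\tau_k)=x'(\tau_k')$ for all $k$. Now \eqref{old} just says that $|\mu|\le1$ on $x''+2U(P_{A''})$ and on $U(P)$.

Put $\beta_k=(1-3\delta)\sign(\mu_k)/M$. Then $|\beta_k|\le1-3\delta$ and $\sum\mu_k\beta_k=1-3\delta$. In the first case choose tests $(t_k,\Delta_k)$ such that $\Delta_k\supset x(K_{t_k})$ has length less than $\delta$, and let $A_0$ be the set of these tests. Choose rationals $b_k$ with $|x(\tau_k)+2b_k-\beta_k|<\delta$. Then
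\begin{equation}\label{new}
|x'(\tau)+2b_k-\beta_k|<2\delta\qquad(x'\in C_{A_0},\ \tau\in K_{t_k}).
\end{equation}
In the second case choose rationals $b_k$ with $|b_k-\beta_k|<\delta$. Since $|\mu(x)|\le1$, in both cases
\begin{equation}\label{bk}
|b_k|<1,\qquad\Bigl|\sum_k\mu_kb_k\Bigr|\le1+M\delta.
\end{equation}

Let $j$ be large. In the first case select $j$ coordinates owned by each member of $A_0$, and in the second case select $j$ coordinates owned by $*$. Choose them so that neither $v$ nor any $g_k$ depends on them. They partition $\Omega$ into cylinders $D$, and $v$ is the average of the probability densities $v_D=v\mathbf1_D/m(D)$. Fix $D$ with $\varphi(Uv_D)\ge\varphi(Uv)$.

In the first case put $a'=x+2Uv_D$. It lies in $\mathcal G$, because $x\in C_{A\cup A_0}$ and $v_D\in P_{A\cup A_0}$. In the second case put $a'=Uv_D$. It remains to estimate $\N{w+a'}$.

Put $g_k'=g_k\mathbf1_{\Omega\setminus D}+b_k\mathbf1_D$. Let $x'\in C_{A'}$, $\tau\in K_{t_k}$ and $\pi=\EE_{A'}\mathbf1_D$. By independence,
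\begin{equation}\label{mix}
x'(\tau)+2\EE_{A'}g_k'=(1-\pi)\bigl(x'(\tau)+2\EE_{A'}g_k\bigr)+\pi\bigl(x'(\tau)+2b_k\bigr).
\end{equation}
The last bracket has modulus at most $3$. Moreover, either $\pi\le2^{-j}$ everywhere, or we are in the first case and $A'\supset A_0$. In the latter event \eqref{new} applies, and that bracket has modulus at most $1-\delta$. So for large $j$ the function $g_k'$ is admissible at $t_k$, and $\|g_k'-g_k\|_1\le2^{1-j}<2^{-|t_k|}$. Thus $g_k'=g_{s_k}$ for an immediate successor $s_k$ of $t_k$. We also require $3\cdot2^{-j}\le\delta$. Put
$$\mu'=\sum_k\mu_k\delta_{\tau_{s_k}}.$$

Take $\tau=\tau_{s_k}$ in \eqref{mix}, multiply by $\mu_k$ and sum over $k$; note that $\pi$ does not depend on $k$. By \eqref{old}, \eqref{new} and the same alternative for $\pi$, the result has modulus at most $1+2M\delta$. Integration against $v'\in P_{A'}$ gives $|\mu'(x'+2Uv')|\le1+2M\delta$. By \eqref{old} and \eqref{bk} we also have $|\mu'|\le1+M\delta$ on $U(P)$. Hence $\N{\mu'}^*\le1+2M\delta$.

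Since $t_k\in\mathcal D$, we have $\mu'(w)\ge\mu(w)-M\delta$. Since $\int g_k'v_D\,dm=b_k$, the choice of the $b_k$ gives $\mu'(a')\ge1-3\delta-2M\delta$. Therefore
$$\N{w+a'}\ge\frac{\N{w}+1-4\delta-3\delta/\rho}{1+2\delta/\rho}$$
for small $\delta$, and the right-hand side tends to $\N{w}+1$ as $\delta\to0$.
\end{pf}

\begin{pf}[\textbf{Proof of Theorem \ref{thmL1}.}]
In view of Lemma \ref{lemNec}, only (i)$\Rightarrow$(iii) needs proof. Choose $\rho$ with $2/(1-\rho)\le2+\eps$. By Lemmas \ref{lemPeak} and \ref{lemRich}, $U(L)$ is rich in $(C(K),\N{\cdot})$. Every slice of $B_L$ meets $P\cup(-P)$, and every functional on $L$ has the form $\varphi\circ U$. So the last sentence of Lemma \ref{lemPeak}, together with \eqref{dist} and Lemma \ref{lemSlice}, shows that $U$ is a Daugavet center of norm one. It remains to extend $U$ to an isomorphic embedding $V\colon E\to C(K)$; the norm $x\mapsto\N{Vx}$ will then satisfy (iii).

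Let $\Lambda_0$ be the set of nodes of length one with $g_t=0$, and let $\Lambda_1$ consist of the other nodes of length one. Since $|\Lambda_0|=\kappa$, there is an isomorphic embedding $i\colon E\to\ell_\infty(\Lambda_0)$. Define $R_j\colon C(K)\to\ell_\infty(\Lambda_j)$ by $R_jw=(w(\tau_t))_{t\in\Lambda_j}$ for $j=0,1$. By \eqref{U}, $R_0U=0$ and $R_1U$ is bounded below. By injectivity there are an extension $\widetilde U\colon E\to C(K)$ of $U$ and an operator $S\colon\ell_\infty(\Lambda_1)\to\ell_\infty(\Lambda_0)$ with $SR_1U=i|_L$.

The operator $Q=i-SR_1\widetilde U-R_0\widetilde U$ vanishes on $L$. For $x\in E$ let $h_x\in C(K)$ be equal to $(Qx)_t$ on $K_t$ for $t\in\Lambda_0$, and to $0$ on $K_t$ for $t\in\Lambda_1$. Put $Vx=\widetilde Ux+h_x$. Then $V$ is a bounded linear extension of $U$, and
$$R_0V+SR_1V=R_0\widetilde U+Q+SR_1\widetilde U=i.$$
Hence $V$ is bounded below.
\end{pf}

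\begin{cor}\label{corSub}
Every subspace of $\ell_\infty(\kappa)$ which contains an isomorphic copy of $L_1(\{-1,1\}^\kappa)$ has an equivalent norm with the Daugavet property. In particular, so does every subspace of $\ell_\infty$ which contains a copy of $L_1$.
\end{cor}

\begin{pf}
Renorm the subspace so that the copy is isometric, and apply Theorem \ref{thmL1}.
\end{pf}

\begin{cor}\label{corDual}
Let $Z$ be a separable Banach space. Then $Z^*$ has an equivalent (not necessarily dual) norm with the Daugavet property if and only if $Z$ contains a copy of $\ell_1$.
\end{cor}

\begin{pf}
The space $Z^*$ embeds into $\ell_\infty$. If $Z$ contains $\ell_1$, then $Z^*$ contains $L_1$ \cite{Pel,Hag}, and Corollary \ref{corSub} applies. Otherwise $Z^*$ is strongly regular \cite{GGMS}, so the unit ball of any equivalent norm has convex combinations of slices of arbitrarily small diameter. In a space with the Daugavet property all such combinations have diameter $2$, by the first paragraph of the proof of Lemma \ref{lemSplit}.
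\end{pf}

The last corollary makes Hamad's example \cite{H1} exact for separable $Y$ with the Daugavet property.

\begin{cor}\label{corSum}
Let $Y$ be a separable space with the Daugavet property, and let $Z$ have the Radon--Nikod\'ym property or contain no copy of $\ell_1$. Then $Y\oplus Z$ has an equivalent norm with the Daugavet property if and only if $Z$ embeds into $\ell_\infty$. For example, $Y\oplus\ell_1(\mathfrak c)$ has such a norm, while $Y\oplus\ell_2(\omega_1)$ and $Y\oplus c_0(\omega_1)$ do not.
\end{cor}

\begin{pf}
Sufficiency follows from Theorem \ref{thmGen}. Conversely, in a space with the Daugavet property a subspace is rich whenever the quotient by it has the Radon--Nikod\'ym property or contains no copy of $\ell_1$ \cite{KSW}. So Lemma \ref{lemNec} applies. As for the examples, $\ell_1(\mathfrak c)$ embeds into $C[0,1]^*$ and hence into $\ell_\infty$, whereas no countable set of functionals separates the points of $\ell_2(\omega_1)$ or $c_0(\omega_1)$.
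\end{pf}

\end{document}
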